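# A short proof of global continuation for forced oscillations on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benevieri, Calamai, Furi and Pera proved that a periodically forced motion equation with infinite delay, on a compact manifold of nonzero Euler characteristic, has an unbounded branch of periodic solutions. We give a short proof that uses the ordinary Leray–Schauder degree and no existence or uniqueness theory for delay equations. One integration by parts removes the constraint, and the degree is computed by letting an artificial friction tend to infinity. The Lipschitz hypothesis of the original theorem is not needed.

## 1. The theorem

Let $X\subset\mathbb R^s$ be a compact smooth manifold without boundary, and let $T>0$. Write $C_T$, $C^1_T$, $C^2_T$ for the Banach spaces of $T$-periodic maps $\mathbb R\to\mathbb R^s$ of class $C^0$, $C^1$, $C^2$. Write $C_T(X)$ and $C^1_T(X)$ for the subsets of $X$-valued maps. The supremum norm is $\|u\|$, and $C^1_T$ has the norm $\|u\|+\|u'\|$. The mean value of $u$ is $\bar u$. Points of $\mathbb R^s$ are identified with constant maps.

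Give $C((-\infty,0],X)$ the topology of uniform convergence on compact sets. A *$T$-periodic functional field* is a continuous map $F:\mathbb R\times C((-\infty,0],X)\to\mathbb R^s$ such that
$$F(t+T,\varphi)=F(t,\varphi)\in T_{\varphi(0)}X .$$
For fixed $\varepsilon\ge0$, consider
$$x''_\pi(t)=\lambda\big(F(t,x_t)-\varepsilon x'(t)\big),\qquad \lambda\ge 0. \tag{1}$$
Here $x_t(\theta)=x(t+\theta)$, and $x''_\pi(t)$ is the orthogonal projection of $x''(t)$ onto $T_{x(t)}X$.

A *forced pair* is a point $(\lambda,x)$ of
$$Y=[0,\infty)\times C^1_T$$
such that $x$ is an $X$-valued $C^2$ solution of (1). The *trivial* pairs are those in $Z=\{0\}\times X$. A point $q\in X$ is a *bifurcation point* if $(0,q)$ is a limit of nontrivial forced pairs.

**Theorem.** *Suppose $\chi(X)\ne0$. Let $F$ be a $T$-periodic functional field and let $\varepsilon\ge0$. Then (1) has an unbounded connected set $A$ of nontrivial forced pairs whose closure meets $Z$ at a bifurcation point. If $\varepsilon>0$ and $F$ is bounded, then $A$ is unbounded with respect to $\lambda$.*

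### Earlier work

This is the main theorem of Benevieri, Calamai, Furi and Pera [4, Theorem 4.1]. They assume throughout that $F$ is bounded and satisfies a Lipschitz condition (H) on compact sets.

The undelayed case goes back to Furi and Pera (see [9]). Constant delay is treated in [2, 3], and the existence of forced oscillations with friction and infinite delay is also proved in [5]. The later paper [6] gives a continuation theorem on possibly noncompact manifolds by combining the fixed point index with the degree of tangent vector fields. We do not treat the noncompact case.

The simplest earlier proof of the theorem known to me is that of [4]. It uses:

1. global existence and uniqueness for equations with infinite delay on manifolds with boundary, imported from another paper;
2. a specially constructed continuous extension of paths from $[-T,0]$ to $(-\infty,0]$;
3. a Poincaré translation operator and its fixed point index on an infinite-dimensional absolute neighbourhood retract, which give a first order continuation theorem;
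4. a deformation of (1) through inward first order systems on a disc bundle in $TX$;
5. a separate approximation argument for $\varepsilon=0$;
6. a connectivity lemma quoted from [9].

### What is new

The proof below dispenses with items 1–4, treats all $\varepsilon\ge0$ together, and proves the connectivity statement it needs. It rests on one explicit operator, (6) below, defined on an open subset of the Banach space $C^1_T$. Hypothesis (H) is removed, and boundedness of $F$ is used only for the last sentence of the theorem.

Several ingredients have classical sources. The orthogonality argument in Step 2 adapts the way Eells and Sampson [8] keep the harmonic map heat flow on its target. Reducing a periodic problem to constant maps by taking means is the idea behind Mawhin's continuation method [10]. Removing an auxiliary friction by a limit is done in [4]. Step 4 is a form of the classical minimal set argument (compare [1, 9]).

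## 2. Standard tools

**Tubular neighbourhood** [12, §6]. For small $\delta>0$ put $U=\{p\in\mathbb R^s:\operatorname{dist}(p,X)<\delta\}$. The nearest point map $r$ onto $X$ is smooth near the closure $\operatorname{cl}U$, and $p-r(p)$ is normal to $X$ at $r(p)$. For $q\in X$, the derivative $Dr(q)$ is the orthogonal projection onto $T_qX$.

Put $R(q,v)=D^2r(q)(v,v)$. For a $C^2$ curve $x$ in $X$, differentiating $x=r\circ x$ twice gives
$$x''=x''_\pi+R(x,x'). \tag{2}$$
The vector field $p-r(p)$ points outward on $\partial U$, and $X$ is a deformation retract of $\operatorname{cl}U$. So the Poincaré–Hopf theorem [12, §6] gives the Brouwer degree
$$\deg(I-r,U)=\chi(\operatorname{cl}U)=\chi(X). \tag{3}$$
All degrees are taken at the value $0$.

**Leray–Schauder degree** [7, 11]. Let $E$ be a Banach space. A map into $E$ is *compact* if it is continuous and sends bounded sets to relatively compact sets. Besides excision, we use two properties.

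*Reduction.* Let $V\subset E$ be bounded and open, and let $\Psi:\operatorname{cl}V\to E$ be compact with no fixed point on $\partial V$. If $\Psi$ takes values in a finite-dimensional subspace $E_0$, then $\deg(I-\Psi,V)$ is the Brouwer degree of $I-\Psi$ on $V\cap E_0$.

*Homotopy invariance.* Let $J$ be a compact interval and let $\Omega$ be a bounded, relatively open subset of $J\times E$, with slices $\Omega_\mu$. Let $H:\operatorname{cl}\Omega\to E$ be compact, with $H(\mu,u)\ne u$ on the relative boundary of $\Omega$. Then $\deg(I-H(\mu,\cdot),\Omega_\mu)$ is independent of $\mu$. In particular, it is zero if some slice is empty.

## 3. Proof of the theorem

Put $f(x)(t)=F(t,x_t)$. The map $(t,x)\mapsto F(t,x_t)$ is continuous on $\mathbb R\times C_T(X)$ and periodic in $t$, so $f:C_T(X)\to C_T$ is continuous. By Ascoli's theorem, $f$ is therefore bounded on bounded subsets of $C^1_T(X)$.

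We need one estimate. For $u\in C^2_T$, $b\in C_T$ and a constant $a\ge0$,
$$\langle u''+au',u'\rangle\equiv\langle b,u'\rangle\quad\Longrightarrow\quad a\|u'\|\le\|b\|. \tag{4}$$
To see this, evaluate at a maximum point of $|u'|^2$, where $\langle u'',u'\rangle=0$.

### Step 1. The operator

For $0\le\sigma<\infty$ define $L_\sigma:C^2_T\to C_T$ by
$$L_\sigma u=\bar u-u''-\sigma u'.$$
The equation $L_\sigma u=h$ is equivalent to
$$\bar u=\bar h,\qquad u''+\sigma u'=\bar h-h. \tag{5}$$
The linear equation $v'+\sigma v=\bar h-h$ has exactly one $T$-periodic solution of mean zero, so $L_\sigma$ is an isomorphism. Define linear operators $C_T\to C^1_T$ by
$$G_\sigma=L_\sigma^{-1}\quad(0\le\sigma<\infty),\qquad G_\infty h=\bar h .$$

Each $G_\sigma$ is compact by Ascoli's theorem. Moreover, $\sigma\mapsto G_\sigma$ is norm continuous on the compact interval $[0,\infty]$. At finite $\sigma$ this is continuity of inversion. For continuity at $\infty$, let $u=G_\sigma h$ with $0<\sigma<\infty$. By (4) and (5),
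$$\|u'\|\le 2\|h\|/\sigma,\qquad \|u-\bar h\|=\|u-\bar u\|\le T\|u'\|.$$
Hence $\|G_\sigma-G_\infty\|\le 2(1+T)/\sigma$.

Let $D=\{u\in C^1_T:u(\mathbb R)\subset U\}$, an open subset of $C^1_T$. For $\sigma\in[0,\infty]$, $\lambda\ge0$ and $u\in\operatorname{cl}D$, define
$$\boxed{\;\Phi_\sigma(\lambda,u)=G_\sigma\Big[\bar x-R(x,x')-\lambda\big(f(x)-\varepsilon x'\big)\Big],\qquad x=r\circ u.\;} \tag{6}$$
The bracket is a continuous function of $(\lambda,u)$ with values in $C_T$, and it is bounded on bounded sets. By the properties of $G_\sigma$, the map $\Phi$ is continuous in $(\sigma,\lambda,u)$. Also, it sends $[0,\infty]\times B$ to a relatively compact subset of $C^1_T$ whenever $B\subset[0,\infty)\times\operatorname{cl}D$ is bounded.

### Step 2. Fixed points lie on $X$

**Lemma 1.** *For $0\le\sigma<\infty$, the fixed points of $\Phi_\sigma(\lambda,\cdot)$ in $\operatorname{cl}D$ are exactly the $X$-valued solutions $x\in C^2_T$ of*
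$$x''_\pi+\sigma x'=\lambda\big(f(x)-\varepsilon x'\big). \tag{7}$$
*They satisfy*
$$(\sigma+\lambda\varepsilon)\|x'\|\le\lambda\|f(x)\|. \tag{8}$$

*Proof.* Every fixed point belongs to $C^2_T$. Given $u\in C^2_T\cap\operatorname{cl}D$, put $x=r\circ u$ and $n=u-x$. Apply $L_\sigma$ to the equation $u=\Phi_\sigma(\lambda,u)$ and subtract $L_\sigma x$. By (2), we obtain the equivalent equation
$$L_\sigma n=x''_\pi+\sigma x'-\lambda\big(f(x)-\varepsilon x'\big). \tag{9}$$
At each time $t$, the right side is tangent to $X$ at $x(t)$, whereas $n(t)$ is normal there. So (9) implies
$$0=\int_0^T\langle L_\sigma n,n\rangle\,dt=T|\bar n|^2+\int_0^T|n'|^2\,dt .$$
Thus $n=0$, so $u=x$ and (9) becomes (7). Conversely, an $X$-valued solution of (7) satisfies (9) with $n=0$.

Finally, $\langle x'',x'\rangle=\langle x''_\pi,x'\rangle$, so (8) follows from (7) and (4). ∎

Now put
$$S=\{(\lambda,x)\text{ a forced pair}:\ \varepsilon\|x'\|\le\|f(x)\|\}.$$
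This set contains $Z$. By Lemma 1, the forced pairs are the solutions of $u=\Phi_0(\lambda,u)$. Hence $S$ is closed in $Y$, and its closed bounded subsets are compact.

### Step 3. The degree

Let $\mathcal W$ be the family of bounded open subsets of $Y$ that contain $Z$. Their boundaries are taken in $Y$.

**Lemma 2.** *The set $S$ meets $\partial W$ for every $W\in\mathcal W$.*

*Proof.* For $0<\sigma\le\infty$, the fixed point set of $\Phi_\sigma(0,\cdot)$ is the set $X$ of constant maps. For finite $\sigma$ this follows from Lemma 1, since (8) gives $x'=0$. For $\sigma=\infty$ it holds because $\Phi_\infty(0,\cdot)$ takes values in $\mathbb R^s$ and equals $r$ on constant maps.

Let $\Omega=W\cap([0,\infty)\times D)$. Then $X\subset\Omega_0\cap\mathbb R^s\subset U$. Fix $\sigma\in(0,\infty)$. Homotopy invariance along $[\sigma,\infty]$, reduction, excision and (3) give
$$\deg(I-\Phi_\sigma(0,\cdot),\Omega_0)=\deg(I-\Phi_\infty(0,\cdot),\Omega_0)=\deg(I-r,U)=\chi(X)\neq0 .$$

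The slice $\Omega_\lambda$ is empty for large $\lambda$. By homotopy invariance in $\lambda$, there must be a point $(\lambda_\sigma,x_\sigma)\in\partial\Omega$ with
$$x_\sigma=\Phi_\sigma(\lambda_\sigma,x_\sigma).$$
By Lemma 1, $x_\sigma$ is $X$-valued, so it lies in the open set $D$. Therefore $(\lambda_\sigma,x_\sigma)\in\partial W$. We have $\lambda_\sigma>0$, since otherwise this point would lie in $Z\subset W$. So (8) gives
$$\varepsilon\|x_\sigma'\|\le\|f(x_\sigma)\|.$$

By compactness of $\Phi$, these points converge along some sequence $\sigma\to0$ to a point $(\lambda,x)\in\partial W$. By continuity, $x=\Phi_0(\lambda,x)$ and $\varepsilon\|x'\|\le\|f(x)\|$. Thus $(\lambda,x)\in S$. ∎

### Step 4. The branch

Consider the closed sets $C$ with $Z\subset C\subset S$ that meet $\partial W$ for every $W\in\mathcal W$. By Lemma 2, $S$ is one of them. Each set $S\cap\partial W$ is compact, so the intersection of a chain of such sets is again such a set. By Zorn's lemma there is a minimal one, $C$. Put
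$$A=C\setminus Z .$$
This set consists of nontrivial forced pairs.

*The set $A$ is connected.* Suppose that $A$ is the disjoint union of nonempty, relatively closed sets $A_1$ and $A_2$. Each $C_i=Z\cup A_i$ is a proper closed subset of $C$, so it misses $\partial W_i$ for some $W_i\in\mathcal W$. Put
$$P=(C_1\cap W_1)\cup(C_2\cap W_2),\qquad Q=(C_1\setminus W_1)\cup(C_2\setminus W_2).$$
These two sets cover $C$. They are disjoint because $C_1\cap C_2=Z\subset W_1\cap W_2$. The set $Q$ is closed. The set $P$ contains $Z$, and it is compact because $C_i\cap W_i=C_i\cap\operatorname{cl}W_i$. So for small $\rho>0$, the open $\rho$-neighbourhood of $P$ belongs to $\mathcal W$ and its boundary misses $C$. This is a contradiction.

*The set $A$ reaches both $Z$ and infinity.* Take $W$ to be the open $\rho$-neighbourhood of $Z$. We see that, for every $\rho>0$, the set $A$ contains a point at distance $\rho$ from the compact set $Z$. Hence $A$ is unbounded and its closure contains some $(0,q)\in Z$. By definition, $q$ is a bifurcation point.

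Finally, suppose that $\varepsilon>0$ and $|F|\le K$. Since $A\subset S$, we have $\|x'\|\le K/\varepsilon$ on $A$. Also $\|x\|$ is bounded on $A$, because $X$ is compact. Hence $\lambda$ is unbounded on $A$. This proves the theorem. ∎

## 4. Remarks

These remarks are not used in the proof.

**Existence of forced oscillations.** Let $\varepsilon>0$ and let $F$ be bounded. By connectedness, $\lambda$ takes every positive value on $A$. The value $\lambda=1$ gives a $T$-periodic solution of $x''_\pi=F(t,x_t)-\varepsilon x'$, which is [4, Corollary 4.2]. We make no claim about the conjecture in [4] that such a solution also exists when $\varepsilon=0$.

**More general forces.** The proof used only that $f:C^1_T(X)\to C_T$ is continuous, is bounded on bounded sets, and satisfies $f(x)(t)\in T_{x(t)}X$. The theorem therefore holds for every such $f$, with $f$ bounded for the last assertion. The force may depend on velocities, and on advanced as well as retarded arguments.

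**Other branches.** Let $\varepsilon>0$ and $|F|\le K$. The proof in [4], like ours, shows that the branch it constructs is unbounded in $\lambda$. In fact, this holds for *every* unbounded connected set of forced pairs.

Otherwise $\|x'\|$ would take all sufficiently large values $v$ on such a set. By (8) with $\sigma=0$, a pair with $v>K/\varepsilon$ has $\lambda=0$, so $x$ is a $T$-periodic geodesic of speed $v$. Let $d$ be the Riemannian distance on $X$ and $\iota$ its injectivity radius. The function
$$\sum_{j\in\mathbb Z/m}d(q_j,q_{j+1})^2$$
is smooth on the open subset of $X^m$ where all the distances $d(q_j,q_{j+1})$ are less than $\iota$. If $m>vT/\iota$, then $q_j=x(jT/m)$ defines a critical point with value $v^2T^2/m$. By Sard's theorem, applied for each $m$, the possible speeds $v$ form a null set. They therefore cannot fill a half-line.
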